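\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathsf{f}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Two-dimensional compressible Euler equations]{A short proof of low regularity well-posedness for two-dimensional compressible Euler equations with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
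\subjclass[2020]{Primary 76N10, 35L60, 35B45}
\keywords{compressible Euler equations, rough solutions, Strichartz estimate, velocity averaging.}

\begin{abstract}
We give a short, self-contained proof of H.~Zhang's theorem that the two-dimensional compressible Euler equations are locally well-posed for velocity and density in $H^s$, $s>\frac74$, and specific vorticity in $H^2$. The Strichartz estimate is proved directly, without quoting the wave packet analysis of Smith and Tataru. Its main step is a velocity averaging lemma along the acoustic wave fronts.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
A barotropic fluid in the plane, with density $\varrho>0$, velocity $v$ and a smooth pressure law $\mathsf p$, obeys
\[
\partial_t\varrho+\dv(\varrho v)=0,\qquad \partial_tv+v\cdot\nabla v+\varrho^{-1}\nabla\mathsf p(\varrho)=0 .
\]
The energy method solves the Cauchy problem in $H^s$ for $s>2$ \cite{K,M}. Zhang \cite{Z} showed that $s>\frac74$ is enough when the specific vorticity belongs to $H^2$. The purpose of this paper is to give a simpler proof of that theorem.

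\subsection{Background}
Below $H^2$, the Lipschitz bound needed by the energy method must come from dispersion. For quasilinear wave equations, which include irrotational flows, this approach was developed by Bahouri--Chemin \cite{BC}, Tataru \cite{T} and Klainerman--Rodnianski \cite{KR}. Smith--Tataru \cite{ST} reached $s>\frac74$ in two dimensions with a wave packet parametrix.

For flows with vorticity, Luk--Speck \cite{LS} wrote the equations as a wave-transport system. Rough solutions in three dimensions were then obtained by Disconzi--Luo--Mazzone--Speck \cite{DLMS}, Wang \cite{W} and Andersson--Zhang \cite{AZ}. In two dimensions, \cite{Z} establishes the regularity of the null hypersurfaces and then takes the Strichartz estimate from \cite{ST}. The later paper \cite{Z2}, also based on the method of \cite{ST}, obtains existence and uniqueness when the specific vorticity is only in $H^{3/2}$ with gradient in $L^8$. We do not pursue that refinement.

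\subsection{Motivation}
A complete proof along these lines consists of \cite{Z} together with the construction, almost orthogonality and overlap estimates for wave packets in \cite{ST}. In the plane much of this can be avoided. A wave front is a curve, and its curvature solves a scalar Riccati equation. The $L^2$ bound for a superposition of measures on such curves follows from one integration by parts. Directions form a circle, so the overlap estimate reduces to a comparison of signs.

\subsection{Statement of the result}
Fix a background density $\bar\rho>0$. The logarithmic density, specific vorticity, speed of sound and material derivative are
\[
\rho=\ln(\varrho/\bar\rho),\quad \varpi=\bar\rho^{-1}e^{-\rho}\curl v,\quad c_s(\rho)=\sqrt{\mathsf p'(\varrho)},\quad \bT=\partial_t+v\cdot\nabla .
\]
The Cauchy problem becomes
\begin{equation}\label{CEE}
\bT\rho=-\dv v,\qquad \bT v=-c_s^2\nabla\rho,\qquad (v,\rho)|_{t=0}=(v_0,\rho_0).
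\end{equation}
Write $d=(\partial_t,\nabla)$. The wave operator of the acoustical metric $g$ is
\[
\square_g=-\partial_t^2-2v^i\partial_i\partial_t+g^{ij}\partial_i\partial_j,\qquad g^{ij}=c_s^2\delta^{ij}-v^iv^j .
\]

\begin{theorem}[Zhang \cite{Z}]\label{main}
Let $s>\frac74$ and $M_0,c_0>0$. There are $T,M_1>0$, depending only on these numbers and the function $c_s$, such that the following holds on $[0,T]$ whenever
\begin{equation}\label{data}
c_s(\rho_0)>c_0,\qquad \|v_0\|_{H^s}+\|\rho_0\|_{H^s}+\|\varpi_0\|_{H^2}\le M_0 .
\end{equation}

$\mathrm{(1)}$ Problem \eqref{CEE} has a unique solution with $(v,\rho)\in C_tH^s\cap C^1_tH^{s-1}$, $\varpi\in C_tH^2\cap C^1_tH^1$ and $(dv,d\rho)\in L^4_tL^\infty$. It satisfies
\[
\|(v,\rho)\|_{L^\infty_tH^s}+\|\partial_t(v,\rho)\|_{L^\infty_tH^{s-1}}+\|\varpi\|_{L^\infty_tH^2}+\|\partial_t\varpi\|_{L^\infty_tH^1}\le M_1 .
\]

$\mathrm{(2)}$ We have $\|(dv,d\rho)\|_{L^4_tL^\infty}\le M_1$.

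$\mathrm{(3)}$ Let $1\le r\le s+1$, $t_0\in[0,T]$, $\Theta\in C_tH^{r-1}\cap L^1_tH^r$ and $B\in L^1_tH^{r-1}$. The problem
\begin{equation}\label{linear}
\square_gf=\bT\Theta+B,\qquad (f,\partial_tf)(t_0)=(f_0,f_1)\in H^r\times H^{r-1}
\end{equation}
has a solution $f\in C_tH^r\cap C^1_tH^{r-1}$, and for $k<r-\frac34$,
\begin{multline*}
\|f\|_{L^\infty_tH^r}+\|\partial_tf\|_{L^\infty_tH^{r-1}}+\|\langle\nabla\rangle^kf\|_{L^4_tL^\infty}\\
\lesssim\|f_0\|_{H^r}+\|f_1\|_{H^{r-1}}+\|\Theta\|_{L^\infty_tH^{r-1}\cap L^1_tH^r}+\|B\|_{L^1_tH^{r-1}} .
\end{multline*}

$\mathrm{(4)}$ The map $(v_0,\rho_0,\varpi_0)\mapsto(v,\rho,\varpi)$ is continuous from $H^s\times H^s\times H^2$ to $C_t(H^s\times H^s\times H^2)$.
\end{theorem}

\begin{remark}
As in \cite{ST}, from which the range $1\le r\le s+1$ comes, $\square_g$ has no first-order terms. Other conventions are discussed in Remark \ref{lower}. If $\Theta$ is only bounded in $H^{r-1}$, the proof and the estimates are unchanged, but the quantity that is continuous in time is $\partial_tf+\Theta$.
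\end{remark}

\subsection{A sketch of the proof}
We keep the outline of \cite{ST}. We switch off the coefficients at an earlier time, send out straight wave fronts from there, superpose measures carried by these fronts, and close by continuity in the size of the data. There are four steps.

First, the $L^2$ energy flux of the first-order system, applied to each dyadic piece, puts $\nabla(v,\rho,\varpi)$ in $L^2_tH^{1/2+}$ along every front. We solve the Riccati equation in the algebra $H^{1/2+}(\R)$. Its top-order source is a derivative along the ray plus a derivative of the vorticity, which is the Euler form of a cancellation found in \cite{KR}. As in \cite{Z2}, the vorticity is measured here in $H^{3/2+}\cap W^{1,8}$.

Second, all errors of the parametrix are bounded by Lemma \ref{avg}, a variant of the averaging lemma of Golse--Lions--Perthame--Sentis \cite{GLPS}. It replaces the almost orthogonality of wave packets and is the main simplification.

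Third, the $L^4_tL^\infty$ bound follows from the sublevel set estimate of Lemma \ref{overlap}. Estimates of this kind are due to Smith \cite{Sm}, Smith--Tataru \cite{ST} and Szeftel \cite{Sz}. Our formulation is closest to \cite{Sz}.

Fourth, we obtain rough solutions and continuous dependence by the Bona--Smith method \cite{BS} with Tao's frequency envelopes \cite{Tao}, in the form given in \cite{ABITZ}. The vorticity is then treated as the solution of a linear transport equation.

We need no rescaling, spatial localization, splitting of the velocity, null frame, or Strichartz estimate for differences of solutions.

\subsection{Notations}
The letters $\lambda,\mu$ denote dyadic numbers $\ge1$. Let $S_\lambda$ be the usual smooth radial cutoff to $|\xi|\le2\lambda$, with symbol between $0$ and $1$ and equal to $1$ for $|\xi|\le\lambda$. Put $P_1=S_1$ and $P_\lambda=S_\lambda-S_{\lambda/2}$. A \emph{multiplier at frequency $\lambda$} is an operator $Q_\lambda=\varphi(D/\lambda)$, where $\varphi$ ranges over a bounded set of smooth functions supported in $\frac14\le|\xi|\le4$ (in $|\xi|\le4$ if $\lambda=1$). We fix one, $\tilde P_\lambda$, with $\tilde P_\lambda P_\lambda=P_\lambda$. We write $\|\cdot\|_m$ for the norm of $L^m(\R^2)$. A \emph{smooth} solution is one in $C^\infty_tH^\infty$. Implicit constants may depend on $M_0,c_0,c_s$ and the exponents, but never on $T\le1$ or on frequencies.

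We take for granted the classical theory of smooth solutions of hyperbolic equations \cite{K,M} and textbook harmonic analysis \cite{BCD}. This includes the inequalities of Bernstein, Moser and Hardy--Littlewood--Sobolev, and the following product rules on $\R^2$:
\begin{gather*}
H^\alpha\cdot H^{\alpha'}\subset H^{\alpha'}\quad(\alpha>1,\ |\alpha'|\le\alpha),\qquad H^{3/4}\cdot H^{1/2}\subset H^{1/4},\\
C^\delta\cdot H^\alpha\subset H^\alpha\quad(0\le\alpha<\delta<1).
\end{gather*}
We fix exponents
\[
\tfrac74<s_0<\min(s,2),\qquad 0<\delta<s_0-\tfrac74,\qquad \tfrac12<\sigma<\min(\tfrac9{16},\,2s_0-3).
\]

\subsection{Outline of the paper}
Section 2 contains the energy estimates. Sections 3 and 4 reduce Theorem \ref{main} to one linear estimate on a smooth background, Proposition \ref{str}. Section 5 studies the wave fronts, and Section 6 proves that proposition.

\section{Basic energy estimates and stability}
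\subsection{A symmetric system with a time cutoff}
All $\rho_0$ satisfying \eqref{data} take values in one compact interval, the component of $0$ in $\{|\rho|\le CM_0,\ c_s\ge c_0\}$. We alter $c_s$ outside a neighbourhood of this interval so that it is smooth, positive, and constant near infinity. Section 3 shows that the solutions do not see this change.

Put $h=\int_0^\rho c_s$ and $U=(h,v)$. Write $\rho=\mathsf R(h)$ and $c_s=\mathsf c(h)$, so that $\mathsf R'=1/\mathsf c$. On $I=[-T,T]$ choose a smooth function $\chi(t)$ with $\chi(-T)=0$, $\chi=1$ on $[0,T]$, and $0\le\chi'\le2/T$. From now on
\begin{gather*}
u=\chi v,\qquad c=\mathsf c(\chi h),\qquad \rho=\mathsf R(\chi h),\qquad \bT=\partial_t+u\cdot\nabla,\\
\Omega=\curl v,\qquad \varpi=e^{-\rho}\Omega,
\end{gather*}
where we have dropped the constant factor $\bar\rho^{-1}$. For $W=(p,q)$, with $p$ a scalar and $q$ a vector, set
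\[
\cL W=(\bT p+c\dv q,\ \bT q+c\nabla p).
\]
We study the symmetric hyperbolic system
\begin{equation}\label{sys}
\cL U=0\quad\text{on }I\times\R^2,\qquad U(0)=U_0 ,
\end{equation}
which is \eqref{CEE} for $t\ge0$. For a suitable $M$, the data \eqref{data} lie in
\[
\cD=\{U_0:\ \|U_0\|_{H^s}+\|\curl v_0\|_{H^{7/4}}\le M\}.
\]
This set is preserved by $S_\lambda$ and by multiplication by numbers in $[0,1]$. Let $\cH$ be the family of smooth solutions of \eqref{sys} with
\[
U_0\in\cD,\qquad \|\nabla U\|_{L^4(I;L^\infty)}\le1 .
\]

For real $W$ we have
\begin{equation}\label{id}
\partial_t\tfrac12|W|^2+\dv\big(\tfrac12|W|^2u+cpq\big)=W\cdot\cL W+O(|\nabla U||W|^2),
\end{equation}
and the same holds for $\bT$ without the term $cpq$. Hence, for $U\in\cH$, on any subinterval containing $t_0$,
\begin{equation}\label{energy}
\|W\|_{\cL}:=\|W\|_{L^\infty_tL^2}+\|\cL W\|_{L^1_tL^2}\lesssim\|W(t_0)\|_2+\|\cL W\|_{L^1_tL^2}.
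\end{equation}
The norm $\|\cdot\|_{\bT}$ is defined and estimated in the same way.

\subsection{Commutator estimates}
Set
\[
\|w\|_{(\lambda)}=\sum_\mu\min(1,\mu/\lambda)\|P_\mu w\|_2 .
\]

\begin{lemma}
Let $A$ be bounded and Lipschitz, and let $\frac1m+\frac1{m'}=\frac12$. Then
\begin{align}
\|[Q_\lambda,A]w\|_\infty+\lambda\|[Q_\lambda,A]w\|_2&\lesssim\|\nabla A\|_\infty\|w\|_2,\label{c0}\\
\|[Q_\lambda,A]\nabla w\|_2&\lesssim\|\nabla A\|_\infty\min\big(\|w\|_2,\|w\|_{(\lambda)}\big),\label{c1}
\end{align}
and
\begin{equation}\label{c2}
\|[Q_\lambda,A]\nabla w\|_2\lesssim\|\nabla A\|_\infty\sum_{\mu\sim\lambda}\|P_\mu w\|_2+\|(1-S_{\lambda/32})A\|_m\|\nabla w\|_{m'} .
\end{equation}
\end{lemma}
\begin{proof}
The kernel of $[Q_\lambda,A]$ is bounded by $\|\nabla A\|_\infty|x-x'|\lambda^2|\check\varphi(\lambda(x-x'))|$, which gives \eqref{c0}. Since $[Q_\lambda,A]\partial_jw=[Q_\lambda\partial_j,A]w-Q_\lambda(w\,\partial_jA)$, the first bound in \eqref{c1} follows. For the second, apply the first to $P_\mu w$ when $\mu\ge\lambda$, and apply \eqref{c0} to $\nabla P_\mu w$ when $\mu<\lambda$. For \eqref{c2}, note that the commutator with $S_{\lambda/32}A$ involves only frequencies $\sim\lambda$ of $w$, and estimate the rest by H\"older's inequality.
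\end{proof}

In particular, if $\alpha>0$ and $A_0$ is a constant, then \eqref{c2} with $m=2$ gives
\begin{equation}\label{c3}
\big\|\lambda^\alpha\|[Q_\lambda,A]\nabla w\|_2\big\|_{\ell^2_\lambda}\lesssim\|\nabla A\|_\infty\|w\|_{H^\alpha}+\|A-A_0\|_{H^\alpha}\|\nabla w\|_\infty .
\end{equation}

\subsection{Energy estimates}
\begin{lemma}\label{en}
Let $U\in\cH$ and $\alpha>0$. Then
\begin{gather}
\|U\|_{L^\infty_tH^\alpha}+\lambda^\alpha\|Q_\lambda U\|_{\cL}\lesssim\|U_0\|_{H^\alpha},\label{eU}\\
\|(\varpi,\Omega)\|_{L^\infty_tH^{25/16}}+\lambda^{25/16}\|Q_\lambda\varpi\|_{\bT}\lesssim1 .\label{eW}
\end{gather}
\end{lemma}
\begin{proof}
Since $|\bT U|\lesssim|\nabla U|$, we have $|U|\lesssim1$. By \eqref{c3} and Moser's inequality, the $\ell^2$ norm of $\lambda^\alpha\|\cL Q_\lambda U\|_2$ is $O(\|\nabla U\|_\infty\|U\|_{H^\alpha})$. Now \eqref{energy} and Gronwall's inequality give \eqref{eU}.

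The system implies $\bT\Omega=-\Omega\dv u$ and $\bT\rho=\chi'h/c-\dv u$. Thus
\[
\bT\varpi=-\chi'\,(h/c)\,\varpi .
\]
Both $h/c$ and $\varpi(0)$ are bounded in $H^{7/4}$, which embeds in the algebras $W^{1,8}$ and $H^{25/16}$. Since $\int\chi'=1$, differentiating the equation once and using Gronwall's inequality gives $\|\varpi\|_{L^\infty_tW^{1,8}}\lesssim1$. Interpolation between $L^2$ and $L^\infty$ gives
\[
\|(1-S_{\lambda/32})u\|_{8/3}\lesssim\lambda^{-(3s_0+1)/4}\|\nabla U\|_\infty^{1/4},\qquad \tfrac{3s_0+1}4>\tfrac{25}{16}.
\]
So \eqref{c2} with $(m,m')=(\frac83,8)$ yields
\[
\big\|\lambda^{25/16}\|\bT Q_\lambda\varpi\|_2\big\|_{\ell^2_\lambda}\lesssim(\|\nabla U\|_\infty+\chi')\|\varpi\|_{H^{25/16}}+\|\nabla U\|_\infty^{1/4}.
\]
Gronwall's inequality proves the bounds for $\varpi$. The bound for $\Omega=e^\rho\varpi$ follows.
\end{proof}

\begin{lemma}\label{transport}
Let $U\in\cH$ satisfy $\|\nabla U\|_{L^4_tC^\delta}\le1$, and let $0\le\alpha<\delta$. Every smooth solution of $\bT\phi=0$ on $[0,T]$ satisfies $\|\phi\|_{L^\infty_tH^{2+\alpha}}\lesssim\|\phi(0)\|_{H^{2+\alpha}}$.
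\end{lemma}
\begin{proof}
The field $Y=e^{-\rho}(-\partial_2\phi,\partial_1\phi)$ satisfies $\bT Y=Y\cdot\nabla v$. Therefore
\[
\dv Y=-Y\cdot\nabla\rho,\qquad \bT\curl Y=Y\cdot\nabla\Omega+\nabla v*\nabla Y,
\]
where $*$ is a bilinear form with constant coefficients. The $L^2$ norms of $\phi$ and $Y$ are controlled by \eqref{energy} and Gronwall's inequality.

By Lemma \ref{en}, $\nabla\rho$ and $\nabla\Omega$ are bounded in $H^{1/2}$. As $\alpha<\frac14$, their products with $Y$ have $H^\alpha$ norm $O(\|Y\|_{H^{3/4}})$. The div-curl estimate and interpolation now give $\|Y\|_{H^{1+\alpha}}\lesssim\|Y\|_2+\|\curl Y\|_{H^\alpha}$, and hence
\[
\|\bT\curl Y\|_{H^\alpha}\lesssim(1+\|\nabla v\|_{C^\delta})(\|Y\|_2+\|\curl Y\|_{H^\alpha}).
\]
By \eqref{c1} and Schur's test, the energy inequality for $\bT$ also holds in $H^\alpha$ for $0<\alpha<1$. Gronwall's inequality bounds $Y$ in $H^{1+\alpha}$, and multiplication by $e^{\pm\rho}$ is bounded on this space.
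\end{proof}

For $\phi=\varpi$, the function $e^\rho\curl Y$ is the quantity $\Delta\varpi-\nabla\rho\cdot\nabla\varpi$ introduced in \cite{Z}, following an idea of \cite{W}.

\begin{lemma}[Stability]\label{stab}
Let $U,U'\in C_tH^s\cap C^1_tH^{s-1}$ solve the equation in \eqref{sys} on an interval containing $t_0$, with gradients in $L^1_tL^\infty$. Then
\[
\|U-U'\|_{L^\infty_tL^2}\le\exp\big(C\|(\nabla U,\nabla U')\|_{L^1_tL^\infty}\big)\|(U-U')(t_0)\|_2 .
\]
\end{lemma}
\begin{proof}
With $\cL$ built from $U$, we have $|\cL(U-U')|\lesssim|\nabla U'||U-U'|$. Integrate \eqref{id} and use Gronwall's inequality.
\end{proof}

\section{Reduction to smooth initial data}
\begin{proposition}\label{smooth}
If $T$ is small enough, then for each $U_0\in\cD\cap H^\infty$ problem \eqref{sys} has a solution $U\in\cH$, and $\|\nabla U\|_{L^4_tC^\delta}\le\frac12$. Moreover, on any subinterval of $I$, every smooth $W=(p,q)$ satisfies
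\begin{equation}\label{S}
\|P_\lambda W\|_{L^4_tL^\infty}\lesssim\lambda^{3/4}\|W\|_{\cL}+\|P_\lambda\curl q\|_{L^\infty_tL^2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} by Proposition \ref{smooth}]
We work on $[0,T]$.

\textbf{Step 1: velocity and density.} Let $U_0\in\cD$, and let $U^\lambda$ be the smooth solution with data $S_\lambda U_0$. By Lemma \ref{stab}, $U^\lambda$ converges in $C_tL^2$ to a limit $U$. The map $U_0\mapsto U$ is Lipschitz from $L^2$ to $C_tL^2$ and extends the smooth solution map. Writing $U=(U-U^\lambda)+U^\lambda$ and using \eqref{eU} with $\alpha=s+1$, we get
\begin{align*}
\lambda^s\|P_\lambda U\|_{L^\infty_tL^2}&\lesssim\lambda^s\|(1-S_\lambda)U_0\|_2+\lambda^{-1}\|S_\lambda U_0\|_{H^{s+1}}\\
&\lesssim\sum_\mu\min\Big(\frac\lambda\mu,\frac\mu\lambda\Big)\mu^s\|P_\mu U_0\|_2 .
\end{align*}
By Young's inequality the last sequence lies in $\ell^2_\lambda$, and as an element of $\ell^2_\lambda$ it depends continuously on $U_0\in H^s$. Hence $\sum P_\lambda U$ converges in $C_tH^s$, uniformly for $U_0$ in any $H^s$-compact subset of $\cD$. Each term depends continuously on $U_0$. So $U_0\mapsto U$ is bounded and continuous from $\cD\subset H^s$ to $C_tH^s$.

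In particular $U^\lambda\to U$ in $C_tH^s$. Thus $U$ solves the system, and $\partial_tU\in C_tH^{s-1}$. Fatou's lemma gives $\|\nabla U\|_{L^4_tL^\infty}\le1$, and $|\partial_tU|\lesssim|\nabla U|$.

Along the particle paths of $U^\lambda$, the logarithmic density changes by $O(T^{3/4})$. So for the data \eqref{data} and small $T$, the limit $\rho$ stays in a compact subset of the open interval on which $c_s$ was not altered. Therefore it solves the original problem. If another solution in the class (1) agrees with ours up to some time, it stays in that interval a little longer, and Lemma \ref{stab} shows that the agreement persists. This proves uniqueness and all assertions about $(v,\rho)$ in (1), (2) and (4).

\textbf{Step 2: vorticity.} For a smooth solution $U$, let $\mathcal T_U\phi_0$ solve $\bT\phi=0$ with $\phi(0)=\phi_0$. By \eqref{energy} and Lemma \ref{transport},
\[
\|\mathcal T_U\phi_0-\mathcal T_{U'}\phi_0\|_{L^\infty_tL^2}\lesssim\|U-U'\|_{L^\infty_{t,x}}\|\phi_0\|_{H^2}.
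\]
Interpolate this with the $H^{2+\delta/2}$ bound of Lemma \ref{transport}. For fixed $\phi_0\in H^\infty$, we find that $U\mapsto\mathcal T_U\phi_0$ is uniformly continuous from $C_tH^s$ to $C_tH^2$. The operators $\mathcal T_U:H^2\to C_tH^2$ are uniformly bounded. Hence $(U,\phi_0)\mapsto\mathcal T_U\phi_0\in C_tH^2$ extends continuously to all solutions of Step 1 and all $\phi_0\in H^2$.

The specific vorticity of $U^\lambda$ is $\mathcal T_{U^\lambda}\varpi^\lambda(0)$. These operators are uniformly bounded on $L^2$, and $\varpi^\lambda\to\varpi$ in $C_tL^2$. Thus $\varpi=\mathcal T_U\varpi_0$. Since $\partial_t\varpi=-v\cdot\nabla\varpi$, this completes (1) and (4).

\textbf{Step 3: the linear equation.} In terms of $Z=(w,q)=(\partial_tf+\Theta,-\nabla f)$, equation \eqref{linear} reads
\[
\cL'Z:=\big(\partial_tw+2v\cdot\nabla w+g^{ij}\partial_iq_j,\ \partial_tq+\nabla w\big)=G,
\]
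with $G=(v\cdot\nabla\Theta-B,\nabla\Theta)$. We solve this system for arbitrary $Z(t_0)$ and $G$ with curl-free vector parts.

Assume first that $U$, $Z(t_0)$ and $G$ are smooth. Put $W=\mathsf MZ=(c^{-1}(w-v\cdot q),q)$. Since $\curl q=0$, direct substitution gives
\[
\cL W=\mathsf MG+O(|\nabla U||Z|).
\]
Also $P_\lambda Z=\mathsf M^{-1}P_\lambda W+[P_\lambda,\mathsf M^{-1}]W$. So \eqref{energy}, \eqref{S} and \eqref{c0} give
\begin{equation}\label{Z}
\|Z\|_{L^\infty_tH^\alpha}+\sup_\lambda\lambda^{\alpha-3/4}\|P_\lambda Z\|_{L^4_tL^\infty}\lesssim\|Z(t_0)\|_{H^\alpha}+\|G\|_{L^1_tH^\alpha}
\end{equation}
for $\alpha=0$. Next let $N$ be the $\ell^2_\lambda$ norm of
\[
\lambda^s\|P_\lambda Z\|_{L^\infty_tL^2}+\lambda^{s-3/4}\|P_\lambda Z\|_{L^4_tL^\infty}.
\]
As $s>\frac74$, we have $\|\nabla Z\|_{L^4_tL^\infty}\lesssim N$. Apply the case $\alpha=0$ to each $P_\lambda Z$, and use \eqref{c3}:
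\begin{align*}
N&\lesssim\|Z(t_0)\|_{H^s}+\|G\|_{L^1_tH^s}+\int_0^T\big(\|\nabla U\|_\infty\|Z\|_{H^s}+\|\nabla Z\|_\infty\big)dt\\
&\lesssim\|Z(t_0)\|_{H^s}+\|G\|_{L^1_tH^s}+T^{3/4}N .
\end{align*}
For small $T$ this bounds $N$ and proves \eqref{Z} for $\alpha=s$. Curl-free fields are the range of a projection that is bounded on every $H^\alpha$. We may therefore interpolate when $G=0$, and then use Duhamel's formula, to obtain \eqref{Z} for $0\le\alpha\le s$.

Now let $U$ be rough, with $Z(t_0)$ and $G$ still smooth. By \eqref{Z}, the solutions with coefficients $U^\mu$ are bounded in $H^s$ and Cauchy in $C_tL^2$. Their limit solves $\cL'Z=G$, satisfies \eqref{Z}, and lies in $C_tH^s$ because $N<\infty$. By density we get a solution $Z\in C_tH^\alpha$ satisfying \eqref{Z} for all $Z(t_0)\in H^\alpha$ and $G\in L^1_tH^\alpha$.

Take $\alpha=r-1$ and $Z(t_0)=(f_1+\Theta(t_0),-\nabla f_0)$, and note that $\|v\cdot\nabla\Theta\|_{H^{r-1}}\lesssim\|\Theta\|_{H^r}$. The function $f=f_0+\int_{t_0}^t(w-\Theta)$ satisfies $\nabla f=-q$ and solves \eqref{linear}. The estimates in (3) follow from \eqref{Z}, since $\sum_\lambda\lambda^{k+3/4-r}<\infty$.
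\end{proof}

\begin{remark}\label{lower}
The operator $-\bT\bT+c_s^2\Delta$, which is also written $\square_g$ in \cite{Z}, and the Laplace--Beltrami operator of $g$ differ from ours by first-order terms. Their coefficients $E$ are bounded in $L^4_tL^\infty\cap L^\infty_tH^{s-1}$ and have no more Sobolev regularity in general, so the corresponding range is $1\le r\le s$. In this range (3) holds for them too. Indeed $\|E\Theta\|_{H^{r-1}}\lesssim\|\Theta\|_{H^r}$, while
\begin{gather*}
\|EZ\|_{L^1_tL^2}\lesssim T^{3/4}\|Z\|_{L^\infty_tL^2},\\
\|EZ\|_{L^1_tH^{s-1}}\lesssim T^{3/4}\big(\|Z\|_{L^\infty_tH^{s-1}}+\|Z\|_{L^4_tL^\infty}\big).
\end{gather*}
So $EZ$ is absorbed in \eqref{Z} for $\alpha=0$ and for $\alpha=s-1>\frac34$, and we interpolate as before.
\end{remark}

\section{A bootstrap argument}
\begin{proposition}\label{str}
If $T$ is small enough, then \eqref{S} holds for every $U\in\cH$.
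\end{proposition}

\begin{proof}[Proof of Proposition \ref{smooth} by Proposition \ref{str}]
Let $U\in\cH$. Applying \eqref{S} to $\tilde P_\lambda U$ and using Lemma \ref{en}, we get
\[
\|P_\lambda U\|_{L^4_tL^\infty}\lesssim\lambda^{3/4-s_0}+\lambda^{-25/16}\lesssim\lambda^{3/4-s_0}.
\]
Bernstein's inequality also bounds this norm by $T^{1/4}\lambda^{1-s_0}$. Therefore
\begin{equation}\label{improve}
\|\nabla U\|_{L^4_tC^\delta}\le C\sum_\lambda\lambda^{\delta+7/4-s_0}\min\big(1,(T\lambda)^{1/4}\big)\le\tfrac12
\end{equation}
when $T$ is small.

Given $U_0\in\cD\cap H^\infty$, consider the set of $\gamma\in[0,1]$ for which the data $\gamma U_0$ have a solution in $\cH$. It contains $0$, and it is closed by \eqref{eU} and Lemma \ref{stab}. By the classical theory, smooth data that are close in $H^3$ to those of a smooth solution on $I$ also have a smooth solution on $I$, close to it in $C_tH^3$. Together with \eqref{improve}, this shows that the set is open. Hence it contains $1$.
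\end{proof}

\section{Regularity of the wave fronts}
From now on $U\in\cH$. Let $n(\theta)=(\cos\theta,\sin\theta)$ and $e(\theta)=(-\sin\theta,\cos\theta)$. Subscripts $n,e$ denote contraction with these vectors \emph{after} differentiation. For example, $\partial_ec=e^i\partial_ic$ and $\partial_e^2v_n=e^ie^jn^k\partial_i\partial_jv^k$.

The sound rays, labelled by $z=(r,y,\omega)\in\R^2\times\mathbb S^1$, are the solutions of
\begin{equation}\label{ray}
\dot X=u+cn(\theta),\qquad \dot\theta=-\partial_eu_n-\partial_ec,
\end{equation}
with $X=rn(\omega)+ye(\omega)$ and $\theta=\omega$ at $t=-T$. For fixed $(r,\omega)$ we call the moving curve $y\mapsto X(t,z)$ a \emph{front}. A function of $(t,x)$ is regarded as a function of $(t,z)$ by setting $x=X$. A dot means $\partial_t$ at fixed $z$, and $n,e$ mean $n(\theta),e(\theta)$.

The vector field in \eqref{ray} has divergence $O(|\nabla U|)$ in $(x,\theta)$. Thus
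\begin{equation}\label{jac}
z\mapsto(X,\theta)\ \text{is a diffeomorphism with Jacobian }1+O(T^{3/4}).
\end{equation}
If $X'$ is $\partial_rX$ or $\partial_yX$, then \eqref{ray} gives
\[
\partial_t(n\cdot X')=(\partial_nu_n+\partial_nc)\,n\cdot X' .
\]
Hence $b:=n\cdot\partial_rX=1+O(T^{3/4})$, and $\partial_yX=Je$ for a scalar $J$. As long as $J>0$, the arclength derivative and the curvature of the front are
\[
\partial_\ell=J^{-1}\partial_y,\qquad \kappa=\partial_\ell\theta .
\]
Differentiating the first equation of \eqref{ray} in $y$ gives
\begin{equation}\label{J}
\dot J=J(\partial_eu_e+c\kappa).
\end{equation}
Finally put $K(t)=T^{-1/4}+\|\nabla U(t)\|_\infty$, so that
\[
K\ge1,\qquad \|K\|_{L^2(I)}\lesssim T^{1/4},\qquad \|K\|_{L^1(I)}\lesssim T^{3/4}.
\]

\begin{proposition}\label{front}
If $T$ is small enough, then on every front
\begin{gather}
|\theta-\omega|+|J-1|\lesssim T^{3/4},\qquad |\kappa|+|\dot J|\lesssim K,\label{f1}\\
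\|(\theta-\omega,U)\|_{L^\infty_tH^\sigma_y}+\|(\kappa,\nabla U)\|_{L^2_tH^\sigma_y}\lesssim1 .\label{f2}
\end{gather}
\end{proposition}

Fix a front. By continuity, it suffices to prove these bounds on an interval $[-T,t_1]$ on which $|\theta-\omega|+|J-1|\le\frac12$. There the front is a graph of slope at most $1$ over the $e(\omega)$ axis, and $dy$ is comparable to arclength. Since $U$ is smooth, the norms used below are finite and continuous in time.

\subsection{Energy estimates on a front}
\begin{lemma}\label{trace}
We have $\|(U,\Omega)\|_{L^\infty_tH^1_y}+\|(\nabla U,\nabla\Omega)\|_{L^2_tH^\sigma_y}\lesssim1$.
\end{lemma}
\begin{proof}
On such a graph $\|w\|_{L^2_y}^2\lesssim\|w\|_2\|\nabla w\|_2$, and so
\begin{equation}\label{tr}
\|Q_\lambda w\|_{L^2_y}\lesssim\lambda^{1/2}\|Q_\lambda w\|_2 .
\end{equation}
Since $\frac{25}{16}>\frac32$, this and Lemma \ref{en} bound the first term.

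Integrate \eqref{id} over the region behind the front. Its boundary has outer normal $n$ and normal speed $u\cdot n+c$. The flux density is therefore
\[
\tfrac c2|W|^2-cp\,q\cdot n=\tfrac c2|q-pn|^2 .
\]
For $\bT$ the flux density is $\frac c2w^2$. We obtain
\begin{equation}\label{flux}
\|q-pn\|_{L^2_{t,y}}\lesssim\|(p,q)\|_{\cL},\qquad \|w\|_{L^2_{t,y}}\lesssim\|w\|_{\bT}.
\end{equation}

Let $(p,q)=\partial_kP_\lambda U$. By \eqref{tr}, $\|(p,q)\|_{L^2_{t,y}}\lesssim\lambda^{3/2-s_0}$. By \eqref{flux} and \eqref{eU},
\[
\partial_jq=n\,\partial_jp+O(\lambda^{2-s_0})\quad\text{in }L^2_{t,y},\qquad j=1,2 .
\]
The antisymmetric part of this relation is $\curl q=-\partial_ep+O(\lambda^{2-s_0})$. But $\curl q=\partial_kP_\lambda\Omega$ is $O(1)$ in $L^2_{t,y}$, by \eqref{tr} and \eqref{eW}. So $\partial_ep$, and then $\partial_eq$, are $O(\lambda^{2-s_0})$. Since $\partial_y(p,q)=J\partial_e(p,q)$, interpolation gives
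\[
\|\nabla P_\lambda U\|_{L^2_tH^\sigma_y}\lesssim\lambda^{3/2-s_0+\sigma/2}.
\]
Likewise \eqref{flux} and \eqref{eW} give $\|\nabla^jP_\lambda\varpi\|_{L^2_{t,y}}\lesssim\lambda^{j-25/16}$ for $j=1,2$. Hence
\[
\|\nabla P_\lambda\varpi\|_{L^2_tH^\sigma_y}\lesssim\lambda^{\sigma-9/16}.
\]
Both exponents are negative, so we can sum in $\lambda$. Finally $\nabla\Omega=e^\rho\nabla\varpi+\Omega\nabla\rho$, and $H^\sigma(\R)$ is an algebra.
\end{proof}

\subsection{The proof of Proposition \ref{front}}
Let $\ff$ denote smooth functions of $(\chi,h,\theta)$, possibly tensor-valued, which may change from term to term. Since $\frac12<\sigma<1$ and $h$ is bounded in $H^1_y$, multiplication by $\ff$ has norm $O(1+\|\theta-\omega\|_{H^\sigma_y})$ on $H^\sigma_y$. As $\dot\theta=\ff\nabla U$, Lemma \ref{trace} and Gronwall's inequality give $\|\theta-\omega\|_{L^\infty_tH^\sigma_y}\lesssim1$. Thus each $\ff$ is a bounded multiplier on $H^\sigma_y$.

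Write $\equiv$ for equality modulo quadratic forms in $(\kappa,\nabla U)$ with coefficients $\ff$. From \eqref{ray} and \eqref{J},
\[
\dot\kappa=\partial_\ell\dot\theta-\kappa\dot J/J\equiv-\chi\big(\partial_e^2v_n+\mathsf c'(\chi h)\,\partial_e^2h\big).
\]
The derivative along a ray is $\bT+c\,\partial_n$. So differentiating \eqref{sys} gives
\[
(\partial_jh)^{\textstyle\cdot}\equiv c(\partial_j\partial_nh-\partial_j\dv v),\qquad (\partial_jv)^{\textstyle\cdot}\equiv c(\partial_j\partial_nv-\partial_j\nabla h).
\]
Using $\dot n=\ff\nabla U$ and $\Omega=\partial_nv_e-\partial_ev_n$, we deduce
\begin{align*}
(\partial_nh+\dv v)^{\textstyle\cdot}&\equiv-c\,\partial_e^2h,\\
(\partial_nh+\partial_nv_n)^{\textstyle\cdot}&\equiv-c\,\partial_n\partial_ev_e=-c(\partial_e^2v_n+\partial_e\Omega).
\end{align*}
Therefore the corrected curvature
\[
\zeta=\kappa-\frac\chi c\Big(\partial_nh+\partial_nv_n+\mathsf c'(\chi h)(\partial_nh+\dv v)\Big)
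\]
satisfies
\begin{equation}\label{ric}
\dot\zeta=\chi\,\partial_e\Omega+\chi'\,\ff\nabla U+\ff\cdot(\zeta,\nabla U)^2,\qquad \zeta(-T)=0 .
\end{equation}
The cutoff $\chi$ was introduced to obtain this initial condition.

Let $N(t)=\sup_{t'\le t}\|\zeta(t')\|_{H^\sigma_y}$. Since $\|\chi'\|_{L^2}\lesssim T^{-1/2}$, Lemma \ref{trace} gives
\[
N\le C(T^{-1/2}+TN^2).
\]
If $4C^2<T^{-1/2}$, this excludes the value $N=2CT^{-1/2}$. By continuity $N\lesssim T^{-1/2}$. So $\|\zeta\|_{L^2_tH^\sigma_y}\lesssim1$, which completes \eqref{f2}.

Now integrate \eqref{ric} in $L^\infty_y$. The first and third terms contribute $O(1)$, because $H^\sigma_y\subset L^\infty_y$. The second contributes at most $C\|\chi'\|_{L^{4/3}}\|\nabla U\|_{L^4_tL^\infty}\lesssim T^{-1/4}$. Hence $|\kappa|\lesssim K$. By \eqref{ray} and \eqref{J} we have $|\dot\theta|+|\dot J|\lesssim K$, and \eqref{f1} follows. \qed

\subsection{The overlap of fronts}
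For fixed $t$ and $\omega$, the map $(r,y)\mapsto X$ is proper and has Jacobian $bJ=1+O(T^{3/4})$. It is therefore a diffeomorphism of $\R^2$. Let $r_\omega(t,x)$ and $\theta_\omega(t,x)$ be the values of $r$ and $\theta$ on the unique ray with label $\omega$ through $(t,x)$. Then
\begin{equation}\label{eik}
\nabla r_\omega=b^{-1}n(\theta_\omega),\qquad \bT r_\omega=-b^{-1}c,\qquad \tfrac12\le\partial_\omega\theta_\omega\le2 .
\end{equation}
The last bound holds because $\partial_\omega\theta_\omega$ is the Jacobian in \eqref{jac} divided by $bJ$.

\begin{lemma}\label{overlap}
For $t<t'$ in $I$, $x,x'\in\R^2$ and $\eta>0$,
\[
\big|\{\omega:\ |r_\omega(t',x')-r_\omega(t,x)|\le\eta\}\big|\lesssim\Big(\frac\eta{t'-t}\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $E$ be the part of this set in a closed arc of length $1$, and let $\omega_0\in E$. Follow the $\omega_0$-ray from $(t,x)$ to its position $x^*$ at time $t'$. Moving $x'$ by $O(\eta)$ parallel to $n(\omega_0)$, we reach a point $x^{**}$ on the same $\omega_0$-front as $x^*$.

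For $\omega\in E$ put $\vartheta=\theta_\omega-\theta_{\omega_0}$. At every point, $\vartheta$ lies between $\frac12(\omega-\omega_0)$ and $2(\omega-\omega_0)$. By \eqref{eik}, the derivative of $r_\omega$ along the $\omega_0$-ray is $b^{-1}c(\cos\vartheta-1)$. Hence
\[
r_\omega(t',x^*)-r_\omega(t,x)\le-C^{-1}(t'-t)(\omega-\omega_0)^2 .
\]
The arclength derivative of $r_\omega$ along the $\omega_0$-front is $b^{-1}\sin\vartheta$, which has the sign of $\omega-\omega_0$. So $r_\omega(t',x^{**})\le r_\omega(t',x^*)$ holds either for all $\omega\ge\omega_0$ in $E$ or for all $\omega\le\omega_0$ in $E$. For these $\omega$,
\[
-\eta\le r_\omega(t',x')-r_\omega(t,x)\le C\eta-C^{-1}(t'-t)(\omega-\omega_0)^2 .
\]
Thus every $\omega_0\in E$ lies within $O((\eta/(t'-t))^{1/2})$ of $\max E$ or of $\min E$.
\end{proof}

\section{Proof of Proposition \ref{str}}
\subsection{An averaging lemma}
For an amplitude $a(t,z)$, define $\cR a(t,x)$ by
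\[
\int\cR a\,\phi\,dx=\int a\,\phi(X)\,J\,dz\qquad\text{for all test functions }\phi .
\]
Thus $\cR a$ superposes the arclength measures of the fronts with weight $a$. Explicitly, $\cR a(t,x)=\int(a/b)\,d\omega$, with the integrand evaluated on the $\omega$-ray through $(t,x)$. The operator $\cR$ commutes with multiplication by functions of $(t,x)$. Differentiating the definition in $t$, and integrating by parts in $y$, we obtain respectively
\begin{equation}\label{R}
\partial_t\cR a+\dv\cR\big((u+cn)a\big)=\cR(\dot a+a\dot J/J),\qquad \dv\cR(ea)=\cR(\partial_\ell a).
\end{equation}

On each front put $|a|_\lambda=\|a\|_{L^2_y}+\lambda^{-\sigma/2}\|a\|_{H^\sigma_y}$. Then
\begin{equation}\label{mult}
\begin{gathered}
|a|_\lambda\lesssim\|a\|_{L^2_y}+\lambda^{-1/2}\|\partial_\ell a\|_{L^2_y},\\
|\ff a|_\lambda\lesssim|a|_\lambda,\qquad |wa|_\lambda\lesssim\|w\|_{H^\sigma_y}|a|_\lambda .
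\end{gathered}
\end{equation}

\begin{lemma}\label{avg}
At each time, $\|\cR a\|_{(\lambda)}\lesssim K\lambda^{-1/4}\big\||a|_\lambda\big\|_{L^2_{r,\omega}}$.
\end{lemma}
\begin{proof}
Let $\phi=P_\mu\phi_0$ with $\|\phi_0\|_2=1$, and let $\nu\ge\mu^{1/2}$. On $\R^2\times\mathbb S^1$ define
\[
\Phi(x,\theta)=(\nu+e(\theta)\cdot\nabla)^{-1}\phi .
\]
Then $\partial_\theta\Phi=(\nu+e\cdot\nabla)^{-1}\,n\cdot\nabla\Phi$, and
\[
\int_0^{2\pi}\frac{d\theta}{\nu^2+(e(\theta)\cdot\xi)^2}=\frac{2\pi}{\nu\sqrt{\nu^2+|\xi|^2}} .
\]
Since $\mu/\nu\le\nu$, Plancherel's theorem gives
\[
\|\Phi\|_{L^2_{x,\theta}}+\nu^{-1}\|\partial_\theta\Phi\|_{L^2_{x,\theta}}\lesssim(\nu\mu)^{-1/2}.
\]
By \eqref{jac}, the same bounds hold in $L^2_z$ after evaluation at $(X,\theta)$. Along a front the chain rule gives
\[
\phi(X)=\nu\Phi+\partial_\ell\big[\Phi(X,\theta)\big]-\kappa\,\partial_\theta\Phi .
\]
Insert this in the definition of $\cR a$, integrate the middle term by parts, and use $|\kappa|\lesssim K$. By duality,
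\begin{equation}\label{av}
\|P_\mu\cR a\|_2\lesssim K(\nu/\mu)^{1/2}\big(\|a\|_{L^2_z}+\nu^{-1}\|\partial_ya\|_{L^2_z}\big).
\end{equation}

Let $\nu_j=2^j\max(\lambda,\mu)^{1/2}$. Split $a=\sum_{j\ge0}a_j$, where $a_0$ has $y$-frequency at most $\nu_0$, and $a_j$ has $y$-frequency between $\nu_{j-1}$ and $\nu_j$. Then $\|a_j\|_{L^2_y}\lesssim2^{-j\sigma}|a|_\lambda$. Apply \eqref{av} to $a_j$ with $\nu=\nu_j$. The sum over $j$ converges because $\sigma>\frac12$, and we get
\[
\|P_\mu\cR a\|_2\lesssim K\mu^{-1/2}\max(\lambda,\mu)^{1/4}\big\||a|_\lambda\big\|_{L^2_{r,\omega}} .
\]
Multiply by $\min(1,\mu/\lambda)$ and sum over $\mu$.
\end{proof}

\subsection{The half-wave equation}
Set
\[
\cP=\bT+ic|D|,\qquad \Pi(p,q)=p-i|D|^{-1}\dv q .
\]
We have $\Pi(\dv q,\nabla p)=i|D|\Pi(p,q)$. For $\lambda\ge2$ the entries of $\tilde P_\lambda\Pi$ are multipliers at frequency $\lambda$. So \eqref{c1} gives
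\begin{equation}\label{inter}
\|\cP\tilde P_\lambda\Pi W-\tilde P_\lambda\Pi\cL W\|_2\lesssim K\min\big(\|W\|_2,\|W\|_{(\lambda)}\big).
\end{equation}

Let $\cB$ be the Besov space with norm $\|\psi\|_{\cB}=\sum_\mu\mu^{1/2}\|P_\mu\psi\|_2$. Writing $|D|=-\sum_j\partial_j(\partial_j|D|^{-1})$ and using \eqref{c1} again, we find
\begin{equation}\label{cB}
\sum_\mu\mu^{1/2}\|[P_\mu,\cP]\psi\|_2\lesssim K\sum_\mu\mu^{1/2}\|\psi\|_{(\mu)}\lesssim K\|\psi\|_{\cB}.
\end{equation}
The energy inequality \eqref{energy} holds for $\cP$ on the range of $P_\mu$. Indeed, for $\mu\ge2$ the operator $|D|$ acts there as a self-adjoint $\mu Q_\mu$, whose commutator with $c$ is bounded by \eqref{c0}. For $\mu=1$, the operator $c|D|$ is itself bounded there. With \eqref{cB} and Gronwall's inequality, it follows that the propagator $\cS(t,t')$ of $\cP$ is uniformly bounded on $\cB$ for $t,t'\in I$.

If $\psi$ has frequency $\sim\lambda$, then $P_\mu\cP\psi=[P_\mu,\cP]\psi$ unless $\mu\sim\lambda$. So \eqref{cB} also gives
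\begin{equation}\label{loc}
\|\cP\psi\|_{\cB}\lesssim\lambda^{1/2}\big(\|\cP\psi\|_2+K\|\psi\|_2\big).
\end{equation}

\subsection{The parametrix}
\begin{lemma}\label{par}
For each $f\in P_\lambda L^2$ there is a function $\psi$ on $I\times\R^2$, of frequency $\sim\lambda$, such that $\psi(-T)=f$ and
\[
\|\cP\psi\|_{L^1_t\cB}\lesssim T^{1/4}\lambda^{1/2}\|f\|_2,\qquad \|\psi\|_{L^4_tL^\infty}\lesssim\lambda^{3/4}\|f\|_2 .
\]
\end{lemma}
\begin{proof}
For $\lambda=1$ take $\psi(t)=f$ and use \eqref{loc}. Let $\lambda\ge2$.

\textbf{Step 1: construction.} Let $\beta(\ell)=\lambda^{1/2}\exp(-\lambda\ell^2)$. For $|\xi|\le2\lambda$,
\[
\Lambda(\xi):=\int\hat\beta(\xi\cdot e(\omega))^2\,d\omega\gtrsim\lambda^{-1/2}.
\]
Define $\hat F_\omega(\xi)=\Lambda(\xi)^{-1}\hat\beta(\xi\cdot e(\omega))\hat f(\xi)$ and $F(z)=F_\omega(rn(\omega)+ye(\omega))$. By Plancherel's theorem,
\begin{equation}\label{F}
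\|F\|_{L^2_z}+\lambda^{-1}\|\partial_rF\|_{L^2_z}\lesssim\lambda^{1/4}\|f\|_2 .
\end{equation}
On each front let $\ell=\int_{y'}^yJ$ be the signed arclength from $y'$ to $y$ at time $t$. Put
\[
a(t,z)=\int\beta(\ell)F(r,y',\omega)\,dy',\qquad W=(p,q)=\big(\cR a,\cR(na)\big),
\]
and $\psi=\tilde P_\lambda\Pi W$. At $t=-T$ we have $J=b=1$ and $\theta=\omega$, so
\[
\hat W(-T,\xi)=\frac{\hat f(\xi)}{\Lambda(\xi)}\int\big(1,n(\omega)\big)\,\hat\beta(\xi\cdot e(\omega))^2\,d\omega=(\hat f(\xi),0).
\]
The vector part vanishes because its integrand is odd under $\omega\mapsto\omega+\pi$. Thus $\psi(-T)=f$.

The functions $\partial_\ell^ja$, $\dot a$ and $\partial_\ell\dot a$ are obtained from $F$ by the kernels
\[
\beta^{(j)}(\ell),\qquad \beta'(\ell)\dot\ell,\qquad \beta''(\ell)\dot\ell+\beta'(\ell)\dot J/J .
\]
By \eqref{f1}, $|\ell|\sim|y-y'|$ and $|\dot\ell|\lesssim K|\ell|$. Schur's test, \eqref{mult} and the Cauchy--Schwarz inequality give, on each front,
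\begin{equation}\label{amp}
|\partial_\ell^ja|_\lambda\lesssim\lambda^{j/2}\|F\|_{L^2_y},\qquad |\dot a|_\lambda\lesssim K\|F\|_{L^2_y},\qquad \|a\|_{L^\infty_y}\lesssim\lambda^{1/4}\|F\|_{L^2_y}.
\end{equation}

\textbf{Step 2: the error.} Write $\simeq$ for equality modulo terms of the form
\begin{equation}\label{good}
\cR\big(\ff\dot a+\ff\kappa a+\ff\,\nabla U\,a\big).
\end{equation}
The first identity in \eqref{R}, applied to $a$ and to $n_ia$, gives
\[
\bT p+c\dv q\simeq0,\qquad \bT q_i+c\dv\cR(n\,n_ia)\simeq0 .
\]
Since $\delta_{ij}=n_in_j+e_ie_j$ and $\partial_\ell e=-\kappa n$, the second identity gives
\[
\partial_ip-\dv\cR(n\,n_ia)=\cR\big(\partial_\ell(e_ia)\big)\simeq\cR(e_i\,\partial_\ell a).
\]
Hence $\cL W\simeq(0,\cR(ec\,\partial_\ell a))$. This term is too large by a factor $\lambda^{1/2}$, but $\Pi$ sees only its divergence. By \eqref{R} once more,
\[
\Pi\big(0,\cR(ec\,\partial_\ell a)\big)=-i|D|^{-1}\cR\big(c\,\partial_\ell^2a+\partial_ec\,\partial_\ell a\big),
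\]
and at frequency $\lambda$ the factor $|D|^{-1}$ pays for both derivatives.

Apply Lemma \ref{avg} to this expression, to the terms \eqref{good}, and to $W$ itself. Using \eqref{inter}, \eqref{mult} and \eqref{amp}, we obtain
\[
\|\cP\psi\|_2+K\|\psi\|_2\lesssim K\lambda^{-1/4}\Big\|\big(K+\|(\kappa,\nabla U)\|_{H^\sigma_y}\big)\|F\|_{L^2_y}\Big\|_{L^2_{r,\omega}} .
\]
Since $F$ does not depend on $t$, Fubini's theorem and \eqref{f2} show that the last norm is $O(\|F\|_{L^2_z})$ in $L^2_t$. Now $\|K\|_{L^2}\lesssim T^{1/4}$, \eqref{F} and \eqref{loc} give the first estimate of the lemma.

\textbf{Step 3: dispersion.} Let $G(r,\omega)=\|F\|_{L^2_y}+\lambda^{-1}\|\partial_rF\|_{L^2_y}$, and let $x(t)$ be any measurable path. By \eqref{amp} and the fundamental theorem of calculus in $r$,
\[
|W(t,x(t))|\lesssim\lambda^{1/4}\mathcal AG(t),\qquad \mathcal AG(t):=\lambda\iint_{|r-r_\omega(t,x(t))|\le1/\lambda}G\,dr\,d\omega .
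\]
By Lemma \ref{overlap} with $\eta=2/\lambda$, the kernel of $\mathcal A\mathcal A^*$ is $O(\lambda^{1/2}|t-t'|^{-1/2})$. The Hardy--Littlewood--Sobolev inequality gives $\|\mathcal A\mathcal A^*\|_{L^{4/3}\to L^4}\lesssim\lambda^{1/2}$. Hence $\|\mathcal A\|_{L^2\to L^4}\lesssim\lambda^{1/4}$, uniformly in the path. With \eqref{F} we get $\|W\|_{L^4_tL^\infty}\lesssim\lambda^{3/4}\|f\|_2$. Finally, $\tilde P_\lambda\Pi$ is bounded on $L^\infty$.
\end{proof}

\subsection{End of the proof}
Fix $\mu$, and let $N$ be the norm of the operator
\[
\cB\ni f\longmapsto\mu^{-1/4}P_\mu\cS(\cdot,-T)f\in L^4(I;L^\infty).
\]
It is finite by Bernstein's inequality. Let $\psi_\lambda$ be given by Lemma \ref{par} for $P_\lambda f$. Duhamel's formula can be written
\[
\cS(t,-T)P_\lambda f=\psi_\lambda(t)-\int_{-T}^t\cS(t,-T)\big[\cS(-T,t')\cP\psi_\lambda(t')\big]dt' .
\]
We have $P_\mu\psi_\lambda=0$ unless $\mu\sim\lambda$. So Minkowski's inequality gives
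\[
\mu^{-1/4}\|P_\mu\cS(\cdot,-T)P_\lambda f\|_{L^4_tL^\infty}\lesssim(1+T^{1/4}N)\,\lambda^{1/2}\|P_\lambda f\|_2 .
\]
Summing over $\lambda$ yields $N\lesssim1+T^{1/4}N$. Thus $N\lesssim1$ for small $T$, uniformly in $\mu$.

Since $\cS(t,t')=\cS(t,-T)\cS(-T,t')$, Duhamel's formula now gives, for every smooth $\psi$ on any subinterval of $I$,
\[
\|P_\lambda\psi\|_{L^4_tL^\infty}\lesssim\lambda^{1/4}\big(\|\psi\|_{L^\infty_t\cB}+\|\cP\psi\|_{L^1_t\cB}\big).
\]
Let $W=(p,q)$ be smooth and, without loss of generality, real. For $\lambda\ge2$ take $\psi=\tilde P_\lambda\Pi W$. By \eqref{inter} and \eqref{loc},
\[
\|P_\lambda\Pi W\|_{L^4_tL^\infty}\lesssim\lambda^{3/4}\|W\|_{\cL}.
\]
The real and imaginary parts control $P_\lambda p$ and the gradient part of $P_\lambda q$. By Bernstein's inequality, the divergence-free part of $P_\lambda q$ is bounded in $L^\infty$ by $C\|P_\lambda\curl q\|_2$. This proves \eqref{S} for $\lambda\ge2$. For $\lambda=1$ it follows directly from Bernstein's inequality. Proposition \ref{str}, and with it Theorem \ref{main}, is proved. \qed

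\begin{thebibliography}{99}
\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.
\bibitem{AZ} L. Andersson and H. Zhang, \emph{Well-posedness for rough solutions of the 3D compressible Euler equations}, arXiv:2208.10132.
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations d'ondes quasilin\'eaires et estimations de Strichartz}, Amer. J. Math. 121 (1999).
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
\bibitem{DLMS} M. Disconzi, C. Luo, G. Mazzone and J. Speck, \emph{Rough sound waves in 3D compressible Euler flow with vorticity}, Selecta Math. 28 (2022).
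\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.
\bibitem{K} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975).
\bibitem{KR} S. Klainerman and I. Rodnianski, \emph{Improved local well-posedness for quasilinear wave equations in dimension three}, Duke Math. J. 117 (2003).
\bibitem{LS} J. Luk and J. Speck, \emph{Shock formation in solutions to the 2D compressible Euler equations in the presence of non-zero vorticity}, Invent. Math. 214 (2018).
\bibitem{M} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{Sm} H. F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998).
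\bibitem{ST} H. F. Smith and D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.
\bibitem{Sz} J. Szeftel, \emph{Sharp Strichartz estimates for the wave equation on a rough background}, arXiv:1301.0112.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001).
\bibitem{T} D. Tataru, \emph{Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients III}, J. Amer. Math. Soc. 15 (2002).
\bibitem{W} Q. Wang, \emph{Rough solutions of the 3-D compressible Euler equations}, arXiv:1911.05038.
\bibitem{Z} H. Zhang, \emph{Low regularity solutions of two-dimensional compressible Euler equations with dynamic vorticity}, arXiv:2012.01060.
\bibitem{Z2} H. Zhang, \emph{Improved local well-posedness in Sobolev spaces for two-dimensional compressible Euler equations}, arXiv:2512.08581.
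\end{thebibliography}
\end{document}
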